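\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A characterisation of the zero sets of multivariate analytic characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the possible zero sets of characteristic functions that are analytic in a tube $\bR^d+\ri\Omega$, where $\Omega$ is an arbitrary open convex neighbourhood of the origin. A divisor occurs if and only if it is invariant under $z\mapsto-\overline z$, does not meet $\ri\Omega$, and its area near $x+\ri y$ is at most $\exp\{\pi p(x)+o(|x|)\}$, locally uniformly in $y$, where $p$ is the Minkowski functional of $\Omega-\Omega$. For $\bZ^d$-valued distributions the growth condition is replaced by periodicity. Earlier descriptions concern entire characteristic functions. The passage from holomorphic to characteristic functions rests on a quotient representation with an infinitely divisible denominator.
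\end{abstract}

\section{Introduction}

In 1982, Kamynin and Ostrovskii \cite{KO} determined which subsets of the complex plane are the zero set of an entire characteristic function. A locally finite set, with multiplicities, occurs exactly when it is symmetric about the imaginary axis, does not meet this axis, and for every $h>0$ has at most $\re^{o(r)}$ points in the rectangle $|\Re z|\le r$, $|\Im z|\le h$ as $r\to\infty$. Questions of this kind belong to the analytic theory of probability distributions, in which the zeroes carry much information. For instance, they restrict the possible convolution factors of a distribution, and by a theorem of Marcinkiewicz an entire characteristic function of finite order without zeroes is Gaussian; see Linnik and Ostrovskii \cite{LO}. The real zeroes of general characteristic functions were described by Il'inskii \cite{Il}, and entire characteristic functions of distributions on a half-line were studied by Ostrovskii \cite{Os} and by Katkova and Vishnyakova \cite{KV}. For zero sets of entire functions of several variables in this context, and their description by the growth of their area, see Russakovskii \cite{Ru} and the papers cited there.

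Many common multivariate distributions, such as the Wishart and the negative multinomial distributions, have some but not all exponential moments. The characteristic function then lives on a tube $\bR^d+\ri\Omega$ over a proper convex subset $\Omega$ of $\bR^d$, and the problem is to describe its possible zero sets there. Upper estimates for the zeroes of bounded functions in tubes were obtained by Berndtsson \cite{Be}. To our knowledge, necessary and sufficient conditions have not been found for $d\ge2$ and $\Omega\ne\bR^d$, even when $\Omega$ is a disc or a square. There is a difficulty here which the entire case does not have. For $\Omega=\bR^d$ one may always pass to a wider tube, so that constants in the exponents are irrelevant. For general $\Omega$ the zeroes can accumulate at an exponential rate, this rate depends on the direction, and it has to be found exactly.

Our aim is to solve this problem for every dimension and every open convex $\Omega$ containing the origin. The critical rate in the direction of a unit vector $\xi$ turns out to be $\pi/L(\xi)$, where $L(\xi)$ is the supremum of the lengths of the chords of $\Omega$ parallel to $\xi$. Theorem \ref{thm-main} states that this growth restriction, the symmetry under $z\mapsto-\overline z$ and the absence of zeroes on $\ri\Omega$ are together necessary and sufficient. It also shows that characteristic functions have the same zero sets as the larger class of ridge functions. For $\Omega=\bR^d$ the rate is zero and we are back in the entire case, for which no novelty is claimed. In Theorem \ref{thm-lattice} we obtain the corresponding description for $\bZ^d$-valued distributions.

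Positive definiteness is dealt with by Theorem \ref{thm-quot}, which writes a large class of holomorphic functions as quotients $\widehat\mu/\widehat\rho$ of characteristic functions with $\rho$ infinitely divisible. Since $\widehat\rho$ is an exponential, the quotient and $\widehat\mu$ have the same zeroes. What remains is a problem in complex analysis. The upper bound for the zeroes comes from one-dimensional sections of the tube, the matching construction comes from one-dimensional projections, and the two rates agree by convex duality.

Section \ref{S2} fixes the notation and contains two elementary lemmas. The quotient representation is derived in Section \ref{S3}. In Section \ref{S4} we describe the zero sets of functions that are bounded in all smaller tubes, and in Section \ref{S5} the two parts are combined.

\section{Notation and preliminaries}\label{S2}

A point of $\bC^d$ is written as $z=x+\ri y$ with $x,y\in\bR^d$. We put $\langle z,w\rangle=\sum_j z_jw_j$, without complex conjugation, and $|\cdot|$ is the Euclidean norm. Closed balls in $\bC^d$ and $\bR^d$ are denoted by $B(z,r)$ and $B_{\bR}(x,r)$, and $e_1,\ldots,e_d$ is the standard basis. \emph{Periodic} means invariant under the translations by $2\pi\bZ^d$.

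Throughout, $\Omega\subset\bR^d$ is an open convex set with $0\in\Omega$, and $K$ stands for a compact subset of $\Omega$. For $U\subset\bR^d$ let $T_U=\bR^d+\ri U$. If $U$ is a convex neighbourhood of $0$, then
$$p_U(x):=\inf\{\lambda>0: x\in\lambda(U-U)\},\quad x\in\bR^d,$$
is a seminorm, and for a unit vector $\xi$ the number $1/p_U(\xi)\in(0,\infty]$ is the supremum of the lengths of the chords of $U$ parallel to $\xi$. We abbreviate $p:=p_\Omega$.

By $\cB(\Omega)$ we denote the holomorphic functions on $T_\Omega$ that are bounded on $T_K$ for every $K$. Put $z^*=-\overline z$ and $f^*(z)=\overline{f(z^*)}$, and call $f$ \emph{Hermitian} if $f^*=f$. As $T_\Omega$ is convex, every zero-free holomorphic function on $T_\Omega$ has a holomorphic logarithm. If the function equals $1$ at the origin, the logarithm vanishing there is its \emph{distinguished logarithm}.

For a measure $\mu$ on $\bR^d$ let $\Theta(\mu)=\{y\in\bR^d:\int\re^{-\langle y,t\rangle}\mu(\di t)<\infty\}$, and let $\cP(\Omega)$ be the set of probability distributions with $\Omega\subset\Theta(\mu)$. These are the distributions whose characteristic function extends holomorphically to $T_\Omega$ (see \cite{LO}), the extension being
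$$\widehat\mu(z)=\int_{\bR^d}\re^{\ri\langle z,t\rangle}\,\mu(\di t),\quad z\in T_\Omega.$$
It is a \emph{ridge function}, i.e.\ a holomorphic function $f$ on $T_\Omega$ with $f(0)=1$ and $|f(x+\ri y)|\le|f(\ri y)|$. If $\nu$ is a measure with $\Omega\subset\Theta(\nu)$, then the compound Poisson distribution
\begin{equation}\label{eq-cp}
\rho=\re^{-\nu(\bR^d)}\sum_{n=0}^\infty\frac{\nu^{*n}}{n!}
\end{equation}
belongs to $\cP(\Omega)$, and $\widehat\rho=\exp\{\widehat\nu-\nu(\bR^d)\}$ has no zeroes in $T_\Omega$.

Zero sets are always counted with multiplicities. Thus a \emph{divisor} in $T_\Omega$ is a locally finite, possibly empty, sum of irreducible analytic hypersurfaces with positive integer coefficients. The second Cousin problem is solvable in convex domains (\cite[Sect.~5.5]{Ho}), so every divisor $Z$ is the zero divisor $Z(g)$ of a holomorphic function $g\not\equiv0$. We call $Z$ \emph{symmetric} if $Z(g^*)=Z(g)$. The \emph{area measure} of $Z$ is
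$$\cA_Z:=(2\pi)^{-1}\Delta\log|g|,$$
where $\Delta$ is the Laplacian on $\bR^{2d}$. It is the $(2d-2)$-dimensional area on $Z$, weighted with the multiplicities, and for $d=1$ it counts the zeroes. We measure the size of $Z$ by
$$n_Z(x,K):=\cA_Z\bigl(B_{\bR}(x,1)+\ri K\bigr),\quad x\in\bR^d.$$

We shall use two results of H\"ormander \cite[Cor.~4.2.6 and Thm.~4.4.2]{Ho}. Let $D\subset\bC^d$ be pseudoconvex and $\beta$ a smooth $(0,1)$-form on $D$ with $\db\beta=0$. Then $\db w=\beta$ has a smooth solution. If moreover $\varphi$ is plurisubharmonic on $D$ and $\int_D|\beta|^2\re^{-\varphi}<\infty$, then there is a locally square integrable solution with
\begin{equation}\label{eq-hor}
\int_D|w|^2\,\re^{-\varphi}(1+|z|^2)^{-2}<\infty .
\end{equation}

Let $m$ be the Minkowski functional of $\Omega$, so that $\Omega=\{m<1\}$, and put
$$q(y):=|y|^2+\frac1{1-m(y)},\quad y\in\Omega.$$
Then $q\ge1$ and $q(y)-|y|^2$ is convex. The sets $U_n:=\{q\le n+1\}$, $n\in\bN=\{1,2,\ldots\}$, are compact convex neighbourhoods of $0$, and every $K$ lies in one of them.

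\begin{lemma}\label{lem-convex}
Let $A:\Omega\to[1,\infty)$ be bounded on compact sets. Then there is a convex function $\Phi\ge A$ on $\Omega$ such that for every $t\in\bR^d$ some $y_t\in\Omega$ satisfies
\begin{equation}\label{eq-strong}
\Phi(y)+\langle y,t\rangle\ge\Phi(y_t)+\langle y_t,t\rangle+A(y_t)\,|y-y_t|^2\quad\forall\;y\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Choose a function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and with a continuous non-decreasing derivative $\chi'\ge1$ such that $\chi'(r)\ge A(y)$ whenever $q(y)\le r+1$. Then $\Phi:=\chi\circ q$ is convex, $\Phi\ge q$, and $\Phi(y)\ge\chi'(q(y)-1)\ge A(y)$. Since $\Phi(y)+\langle y,t\rangle\ge q(y)-|t|\,q(y)^{1/2}$, the left-hand side of \eqref{eq-strong} has compact sublevel sets, so it attains its minimum at some $y_t$.

Let $\lambda:=\chi'(q(y_t))\ge A(y_t)$. The function
$$y\mapsto\lambda q(y)+\langle y,t\rangle-\lambda|y-y_t|^2$$
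is convex. Its one-sided directional derivatives at $y_t$ are those of $\Phi+\langle\cdot,t\rangle$, hence non-negative, so it is minimal at $y_t$. Together with $\Phi(y)-\Phi(y_t)\ge\lambda(q(y)-q(y_t))$ this gives \eqref{eq-strong}.
\end{proof}

\begin{lemma}\label{lem-sym}
Let $g$ be holomorphic on $T_\Omega$ with $g(0)=1$, and let $Z(g)$ be symmetric. Then there is a Hermitian holomorphic function $f$ on $T_\Omega$ with $f(0)=1$, $Z(f)=Z(g)$ and $f^2=gg^*$.
\end{lemma}

\begin{proof}
Let $\psi$ be the distinguished logarithm of the zero-free function $g^*/g$, and put $f:=g\re^{\psi/2}$. Then $f^2=gg^*$ is Hermitian, so that $f^*=\pm f$. Since $f(0)=1$, the sign is positive.
\end{proof}

\section{A quotient representation with an infinitely divisible denominator}\label{S3}

This section shows that a Hermitian function in $\cB(\Omega)$ which is positive on $\ri\Omega$ can be turned into a characteristic function without changing its zeroes.

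Let $G$ be either $\bR^d$ or $\bZ^d$, and let $\di t$ denote Lebesgue measure or counting measure accordingly. Denote by $\cE(G)$ the set of continuous functions $k:G\to\bR$ such that
$$C_k(y):=\sup_{t\in G}|k(t)|\,\re^{-\langle y,t\rangle}<\infty\quad\forall\;y\in\Omega.$$
Using this bound at the points $y\pm\delta e_j$ for small $\delta>0$, we see that $k(t)\re^{-\langle y,t\rangle}$ decays exponentially in $t$, locally uniformly in $y\in\Omega$. Hence $\widehat k(z):=\int_G\re^{\ri\langle z,t\rangle}k(t)\,\di t$ is holomorphic on $T_\Omega$.

\begin{proposition}\label{prop-pos}
Let $k\in\cE(G)$ satisfy $\widehat k(0)=1$ and $\widehat k(\ri y)>0$ for all $y\in\Omega$, and let $\sigma$ be the signed measure $k(t)\,\di t$. Then there is a compound Poisson distribution $\rho\in\cP(\Omega)$ on $G$ such that $\mu:=\sigma*\rho$ is a probability distribution with $\Theta(\mu)=\Omega$.
\end{proposition}

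\begin{proof}
Put $\ell(y):=\widehat k(\ri y)$ and $M(y):=\int_G|s|^2\re^{-\langle y,s\rangle}|k(s)|\,\di s$. The functions $M$ and $C_k$ are finite and convex on $\Omega$, hence continuous. So we may apply Lemma \ref{lem-convex} to $A:=1+(M+2C_k)/\ell$. With the resulting $\Phi$ define
$$b(t):=\min_{y\in\Omega}\exp\{\Phi(y)+\langle y,t\rangle\}=\exp\{\Phi(y_t)+\langle y_t,t\rangle\},\quad t\in\bR^d.$$
Then $\log b$ is finite and concave, so $b$ is positive and continuous. By its definition, the restriction of $b$ to $G$ lies in $\cE(G)$.

Let $s,t\in G$. Choosing $y=y_t$ in the definition of $b(t-s)$ gives the upper bound in
$$\re^{-\langle y_t,s\rangle}\exp\Bigl\{-\frac{|s|^2}{4A(y_t)}\Bigr\}\le\frac{b(t-s)}{b(t)}\le\re^{-\langle y_t,s\rangle}.$$
The lower bound follows from \eqref{eq-strong}, since $A(y_t)|h|^2-\langle h,s\rangle\ge-|s|^2/(4A(y_t))$ for all $h\in\bR^d$. In particular
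$$\Bigl|\frac{b(t-s)}{b(t)}-\re^{-\langle y_t,s\rangle}\Bigr|\le\frac{|s|^2}{4A(y_t)}\,\re^{-\langle y_t,s\rangle}.$$
Integrating against $k(s)\,\di s$ and using $\re^{\Phi}\ge A\ge2C_k/\ell$, we obtain
$$(k*b)(t)\ge\Bigl(\ell(y_t)-\frac{M(y_t)}{4A(y_t)}\Bigr)b(t)\ge\frac{\ell(y_t)}2\,\re^{\Phi(y_t)+\langle y_t,t\rangle}\ge C_k(y_t)\,\re^{\langle y_t,t\rangle}\ge|k(t)|.$$
Thus the measure $\nu(\di t):=b(t)\,\di t$ on $G$ satisfies $\Omega\subset\Theta(\nu)$ and $\sigma*\nu\ge|\sigma|$. Define $\rho$ by \eqref{eq-cp}. In the expansion
\begin{equation}\label{eq-expand}
\re^{\nu(G)}\,\sigma*\rho=(\sigma+\sigma*\nu)+\sum_{n=2}^\infty\frac1{n!}\,(\sigma*\nu)*\nu^{*(n-1)}
\end{equation}
the first bracket and all terms of the series are non-negative. Hence $\mu=\sigma*\rho$ is a non-negative measure. Its mass is $\widehat k(0)=1$, and $\Omega\subset\Theta(\mu)$ because $\mu\le|\sigma|*\rho$.

Finally let $y_0\notin\Omega$, and choose a unit vector $\xi$ with $\langle y-y_0,\xi\rangle\ge0$ for all $y\in\Omega$. By the definition of $b$, the positive continuous function $b(t)\re^{-\langle y_0,t\rangle}$ is non-decreasing in the direction $\xi$. It is therefore bounded away from $0$ on $B_{\bR}(0,\sqrt d)+[0,\infty)\xi$, and this set meets $G$ in a set of infinite measure. So $y_0\notin\Theta(\nu)$, and the term $n=2$ in \eqref{eq-expand} shows that $y_0\notin\Theta(\mu)$.
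\end{proof}

The announced representation follows by Fourier inversion.

\begin{theorem}\label{thm-quot}
Let $f\in\cB(\Omega)$ be Hermitian with $f(0)=1$ and without zeroes on $\ri\Omega$. Then there are $\mu,\rho\in\cP(\Omega)$ such that $\Theta(\mu)=\Omega$, $\rho$ is infinitely divisible, $\widehat\rho$ has no zeroes in $T_\Omega$, and
$$f(z)=\frac{\widehat\mu(z)}{\widehat\rho(z)}\quad\forall\;z\in T_\Omega.$$
One can choose $\mu$ absolutely continuous. If $f$ is periodic, one can instead choose $\mu$ and $\rho$ concentrated on $\bZ^d$.
\end{theorem}

\begin{proof}
On the connected set $\ri\Omega$ the function $f$ is real and non-zero, hence positive. Let $F(z):=f(z)\re^{-\langle z,z\rangle/2}$, so that $F(z)=O(\re^{-|x|^2/2})$ on every $T_K$. By Cauchy's theorem, applied in each coordinate,
$$k(t):=(2\pi)^{-d}\int_{\bR^d}F(x+\ri y)\,\re^{-\ri\langle x+\ri y,t\rangle}\,\di x,\quad t\in\bR^d,$$
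does not depend on $y\in\Omega$. The choice $y=0$ shows that $k$ is real and continuous, and general $y$ gives $C_k(y)<\infty$. So $k\in\cE(\bR^d)$, and $\widehat k=F$ by Fourier inversion. Proposition \ref{prop-pos} yields a compound Poisson distribution $\rho_0\in\cP(\Omega)$ and an absolutely continuous distribution $\mu$ with $\Theta(\mu)=\Omega$ and $\widehat\mu=F\widehat\rho_0$. We take for $\rho$ the convolution of $\rho_0$ with the standard normal distribution.

If $f$ is periodic, use the same formula with $F=f$, with $t\in\bZ^d$, and with the integral taken over $[-\pi,\pi]^d$. It is again independent of $y$, since the contributions of opposite sides of the contour cancel. It defines $k\in\cE(\bZ^d)$ with $\widehat k=f$, and we apply Proposition \ref{prop-pos} with $G=\bZ^d$.
\end{proof}

\begin{remark}
{\rm Making a signed function non-negative by convolution is an old idea; see Diamond and Ess\'en \cite{DE} for the role of a positive Laplace transform in dimension one, and Ruzsa and Sz\'ekely \cite{RS} for a result without exponential moments. For our purpose the convolution factor must have all exponential moments prescribed by $\Omega$ and must not create new zeroes, which is the reason for exponentiating $\nu$. If $f$ is the characteristic function of a $\bZ^d$-valued distribution and has no real zeroes, then numerator and denominator can both be taken compound Poisson on $\bR^d$, up to a shift, by Berger and Lindner \cite[Thm.~3.2]{BL}. In Theorem \ref{thm-quot}, $f$ may have zeroes and need not be positive definite.}
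\end{remark}

\section{Zero sets of functions that are bounded in all smaller tubes}\label{S4}

We now describe the divisors of the functions in $\cB(\Omega)$. Call a function $F$ on $T_\Omega$ \emph{moderate} if
$$\sup_{z\in T_K}|F(z)|\,\re^{-\pi p(x)-\varepsilon|x|}<\infty\quad\text{for all $K$ and all $\varepsilon>0$},$$
and call a differential form moderate if its coefficients are. We first replace the terms $\varepsilon|x|$ by one regular function which serves for all $K$.

\begin{lemma}\label{lem-omega}
Let $F$ be moderate. Then there is a smooth function $\omega:\bR^d\to[0,\infty)$ with bounded first and second derivatives and with $\nabla\omega(x)\to0$ as $|x|\to\infty$, such that $F(z)\re^{-\pi p(x)-\omega(x)}$ is bounded on every $T_K$.
\end{lemma}

\begin{proof}
Choose $a_n\ge0$ with $|F(z)|\le\exp\{\pi p(x)+a_n+|x|/n\}$ on $T_{U_n}$, and put $\omega_0(x):=\inf_{n\in\bN}(a_n+|x|/n)$. This function has Lipschitz constant at most $1$. For each $j$ there is an $R_j$ such that for $|x|\ge R_j$ the infimum may be restricted to $n\ge j$. In this region $\omega_0$ has Lipschitz constant at most $1/j$, and $|F(z)|\le\re^{\pi p(x)+\omega_0(x)}$ for $y\in U_j$. For $|x|\le R_j$ and $y\in U_j$, the function $F$ is bounded. The convolution $\omega$ of $\omega_0$ with a smooth probability density supported in the unit ball satisfies $|\omega-\omega_0|\le1$ and has all the required properties.
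\end{proof}

The next result is the point at which the constant $\pi$ and the seminorm $p$ enter the construction.

\begin{proposition}\label{prop-mult}
For every moderate function $F\ge0$ there is an entire function $H$ such that $F-\Re H$ is bounded from above on every $T_K$.
\end{proposition}

\begin{proof}
For $a\in\bR^d$ let $W(a)\in[0,\infty]$ be the length of the interval $I_a:=\{\langle a,y\rangle:y\in\Omega\}$. The set $Q:=\{a:W(a)\le1\}$ is the polar of $\Omega-\Omega$. It is compact, convex and symmetric, and by the bipolar theorem
\begin{equation}\label{eq-polar}
p(x)=\max_{a\in Q}\langle a,x\rangle,\quad x\in\bR^d.
\end{equation}
On the linear span of $Q$ the function $W$ is a finite seminorm, so $W(a)\le C_0|a|$ there for some $C_0>0$. Let $\lambda$ be the uniform distribution on $Q$ with respect to Lebesgue measure on this span, or the point mass at $0$ if $Q=\{0\}$. For $a\in Q$ let $c(a)\in[-1/2,1/2]$ be the midpoint of $I_a$. This is a Borel function of $a$, because the endpoints of $I_a$ are semicontinuous. Define the entire function
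$$H_1(z):=\int_Q\exp\bigl\{\pi\bigl(\langle a,z\rangle-\ri c(a)\bigr)\bigr\}\,\lambda(\di a).$$

Fix $K$, choose $\delta>0$ with $K+B_{\bR}(0,\delta)\subset\Omega$, and put $\gamma:=\min\{\delta/C_0,1/4\}$. For $y\in K$ and $a\in Q$ both numbers $\langle a,y\rangle\pm\delta|a|$ lie in $I_a$, so
$$|\langle a,y\rangle-c(a)|\le\tfrac12W(a)-\delta|a|\le(\tfrac12-\gamma)W(a)\le\tfrac12-\gamma.$$
On $T_K$ the integrand therefore lies in the convex sector $|\arg|\le\pi/2-\pi\gamma$. Hence
\begin{equation}\label{eq-H1}
|\arg H_1(z)|\le\frac\pi2-\pi\gamma,\qquad|H_1(z)|\ge\sin(\pi\gamma)\int_Q\re^{\pi\langle a,x\rangle}\,\lambda(\di a),\quad z\in T_K.
\end{equation}
Let $a_x$ be a maximiser in \eqref{eq-polar} and $r:=(1+|x|)^{-1}$. The set $(1-r)a_x+rQ$ is contained in $Q$ and has $\lambda$-measure at least $r^d$, and $\langle a,x\rangle\ge p(x)-2rp(x)$ on it. Since $rp(x)$ is bounded, there is a constant $c_0>0$ with
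\begin{equation}\label{eq-H1b}
\int_Q\re^{\pi\langle a,x\rangle}\,\lambda(\di a)\ge c_0(1+|x|)^{-d}\,\re^{\pi p(x)},\quad x\in\bR^d.
\end{equation}

Now take $\omega$ from Lemma \ref{lem-omega} and put $\omega_1(x):=\omega(x)+\frac{d+1}2\log(1+|x|^2)$. The gradient of $\omega_1$ is bounded and tends to $0$ at infinity. Consider the entire function
$$H_2(z):=\pi^{-d/2}\int_{\bR^d}\re^{-\langle s-z,s-z\rangle}\,\re^{\omega_1(s)}\,\di s.$$
Without the factor $\re^{\omega_1(s)}$ the right-hand side would equal $1$ for all $z$. Therefore
$$\bigl|\re^{-\omega_1(x)}H_2(z)-1\bigr|\le\pi^{-d/2}\,\re^{|y|^2}\int_{\bR^d}\re^{-|s|^2}\bigl|\re^{\omega_1(x+s)-\omega_1(x)}-1\bigr|\,\di s,$$
and by dominated convergence this tends to $0$ as $|x|\to\infty$, uniformly in $y\in K$. So for $z\in T_K$ with $|x|$ large we have $|\arg H_2(z)|\le\pi\gamma/2$ and $|H_2(z)|\ge\re^{\omega_1(x)}/2$.

The function $H:=H_1H_2$ does not depend on $K$. By \eqref{eq-H1} and \eqref{eq-H1b} there is a constant $c_K>0$ such that
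$$\Re H(z)\ge\sin(\pi\gamma/2)\,|H_1(z)H_2(z)|\ge c_K(1+|x|)\,\re^{\pi p(x)+\omega(x)}\ge F(z)$$
for all $z\in T_K$ with $|x|$ large enough. On the rest of $T_K$ both $F$ and $H$ are bounded.
\end{proof}

\begin{theorem}\label{thm-B}
For a divisor $Z$ in $T_\Omega$, these three statements are equivalent:
\begin{enumerate}
\item[(i)] $Z=Z(f)$ for some $f\in\cB(\Omega)$, $f\not\equiv0$.
\item[(ii)] For every compact $K\subset\Omega$ and every $\varepsilon>0$,
\begin{equation}\label{eq-G}
\sup_{x\in\bR^d}n_Z(x,K)\,\re^{-\pi p(x)-\varepsilon|x|}<\infty.
\end{equation}
\item[(iii)] $Z=Z(g)$ for some holomorphic $g\not\equiv0$ on $T_\Omega$ for which $\log^+|g|$ is moderate.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) holds, apply Proposition \ref{prop-mult} to $F=\log^+|g|$. Then $f:=g\re^{-H}$ is as required in (i).

Next we derive (ii) from (i). Fix $K$ and $\varepsilon$. The seminorms $p_{U_n}$ decrease to $p$, and by Dini's theorem they do so uniformly on the unit sphere. So there is a set $U=U_n$ containing $K$ with
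\begin{equation}\label{eq-pU}
\pi p_U(x)\le\pi p(x)+\varepsilon|x|,\quad x\in\bR^d.
\end{equation}
Choose $\delta>0$ with $U':=U+B_{\bR}(0,3\delta)\subset\Omega$. We may assume that $|f|\le1$ on $T_{U'}$, so that $v:=-\log|f|$ is non-negative there. Let $V(z)$ be the mean value of $v$ over $B(z,\delta)$. In a neighbourhood of $T_U$, the function $V$ is finite, continuous and non-negative, and $-V$ is plurisubharmonic.

If $z,z'\in T_U$ and $|z-z'|\le\delta$, then $B(z',\delta)\subset B(z,2\delta)\subset T_{U'}$. Since the ball means of the superharmonic function $v$ decrease with the radius, we get $V(z')\le4^dV(z)$. Iterating this along segments, we find a constant $C$ with
\begin{equation}\label{eq-harnack}
V(x+\ri y')\le C\,V(x+\ri y)\quad\forall\;x\in\bR^d,\ y,y'\in U.
\end{equation}

Let $\xi$ be a unit vector and $r>0$. As $U$ is compact, it contains a segment parallel to $\xi$ of length $L:=1/p_U(\xi)$. Denote its midpoint by $y_0$. The function $\zeta\mapsto V(\ri y_0+\zeta\xi)$ is continuous and non-negative on the half-strip $\{\zeta\in\bC:\Re\zeta\le r,\ |\Im\zeta|\le L/2\}$ and superharmonic in its interior. By \eqref{eq-harnack} it is at least $V(r\xi)/C$ on the side $\Re\zeta=r$. The harmonic function
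$$\zeta\mapsto C^{-1}V(r\xi)\,\re^{\pi(\Re\zeta-r)/L}\cos(\pi\Im\zeta/L)$$
is at most $V(r\xi)/C$ on that side, vanishes on the two other sides, and tends to $0$ as $\Re\zeta\to-\infty$. By the minimum principle it is a minorant, and at $\zeta=0$ this reads $V(\ri y_0)\ge C^{-1}V(r\xi)\re^{-\pi r/L}$. Since $r/L=p_U(r\xi)$, two more applications of \eqref{eq-harnack} give
\begin{equation}\label{eq-V}
V(z)\le C^3\,V(0)\,\re^{\pi p_U(x)},\quad z\in T_U.
\end{equation}

Take a smooth function $\eta\ge0$ supported in $B(0,\delta)$ and equal to $1$ on $B(0,\delta/2)$. Since $2\pi\cA_Z=-\Delta v$, there is a constant $C'$ such that
$$2\pi\cA_Z(B(z,\delta/2))\le-\int v\,\Delta\eta(\cdot-z)\le C'\,V(z),\quad z\in T_U.$$
The set $B_{\bR}(x,1)+\ri K$ can be covered by balls of radius $\delta/2$ centred in it, whose number does not depend on $x$. So \eqref{eq-G} follows from \eqref{eq-pU} and \eqref{eq-V}.

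Finally we show that (ii) implies (iii). We follow the method of Lelong \cite{Le} and Skoda \cite{Sk}, in which the Poincar\'e--Lelong equation is solved by a homotopy formula and a $\db$-equation. Write $Z=Z(g_0)$ and $u:=\log|g_0|$.

\emph{Step 1. There is a smooth function $\widetilde u\ge u$ on $T_\Omega$ such that $\partial\db\widetilde u$ is moderate.}
Let $(\chi_n)$ be a locally finite smooth partition of unity on $\Omega$ with compact supports $S_n$. Choose $\delta_n\in(0,1)$ with $S_n+B_{\bR}(0,2\delta_n)\subset\Omega$, and smooth radial probability densities $\eta_n$ on $\bC^d$ supported in $B(0,\delta_n)$. In a neighbourhood of $T_{S_n}$ the function $u_n:=u*\eta_n$ is smooth, and $u_n\ge u$ since $u$ is subharmonic. Put
$$\widetilde u(z):=\sum_n\chi_n(y)\,u_n(z)\ge u(z).$$

As $u$ is plurisubharmonic, the distributions $\partial^2u/\partial z_j\partial\overline z_l$ form a positive semidefinite matrix of measures, so their total variations are dominated by $\Delta u=2\pi\cA_Z$. Hence the coefficients of $\partial\db u_n$ at $z\in T_{S_n}$ are bounded by a constant, depending on $n$, times $\cA_Z(B(z,\delta_n))$.

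For two indices $n,n'$ let $\delta:=\max\{\delta_n,\delta_{n'}\}$, and let $\kappa$ be the convolution of $\eta_n-\eta_{n'}$ with the fundamental solution of $\Delta$. Then $\kappa$ is smooth and $\Delta\kappa=\eta_n-\eta_{n'}$. By the mean value property $\kappa$ vanishes outside $B(0,\delta)$. Therefore $u_n-u_{n'}=2\pi\cA_Z*\kappa$ near $T_{S_n\cap S_{n'}}$. So at $z\in T_{S_n\cap S_{n'}}$ this difference and its derivatives up to order two are bounded by a constant, depending on $n$ and $n'$, times $\cA_Z(B(z,\delta))$.

Now let $z\in T_K$ and choose $n'$ with $y\in S_{n'}$. Near $z$ we have
$$\widetilde u=u_{n'}+\sum_{n:\,y\in S_n}\chi_n\,(u_n-u_{n'}).$$
Only finitely many $S_n$ meet $K$. Let $K'\subset\Omega$ be the union of the corresponding compact sets $S_n+B_{\bR}(0,\delta_n)$. The above bounds show that $|\partial\db\widetilde u(z)|$ is at most a constant times $n_Z(x,K')$ on $T_K$. By \eqref{eq-G}, $\partial\db\widetilde u$ is moderate.

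\emph{Step 2. The homotopy formula.}
The form $\theta:=\ri\partial\db\widetilde u$ is real and closed. Write $\theta=\sum_{j<l}\theta_{jl}\,\di\xi_j\wedge\di\xi_l$ in the real coordinates $(\xi_1,\ldots,\xi_{2d})=(x,y)$. Since $T_\Omega$ is convex and contains $0$, the real form
$$\alpha:=\sum_{j<l}\Bigl(\int_0^1s\,\theta_{jl}(sz)\,\di s\Bigr)(\xi_j\,\di\xi_l-\xi_l\,\di\xi_j)$$
satisfies $\di\alpha=\theta$. It is moderate, because $z\in T_{U_n}$ implies $sz\in T_{U_n}$ and $p(sx)\le p(x)$ for $0\le s\le1$, and because polynomial factors do not affect moderateness. Write $\alpha=\beta+\overline\beta$ with a $(0,1)$-form $\beta$. Comparing types in $\di\alpha=\theta$ gives
$$\db\beta=0,\qquad\theta=\partial\beta+\db\,\overline\beta.$$

\emph{Step 3. The $\db$-equation.}
Apply Lemma \ref{lem-omega} to $|\beta|$ to get $\omega$. By Lemma \ref{lem-convex} there is a convex function $\Phi$ on $\Omega$ with $|\beta(z)|^2\le\exp\{2\pi p(x)+2\omega(x)+\Phi(y)\}$ on $T_\Omega$. For $N>0$ put
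$$\varphi(z):=\bigl[2\pi p(x)+\Phi(y)\bigr]+\bigl[2\omega(x)+d\log(1+|x|^2)+N|y|^2\bigr].$$
The first bracket is convex and hence plurisubharmonic. In the second bracket the terms depending on $x$ have bounded second derivatives, so this bracket is plurisubharmonic if $N$ is large. Moreover
$$\int_{T_\Omega}|\beta|^2\re^{-\varphi}\le\int_{\bC^d}(1+|x|^2)^{-d}\,\re^{-N|y|^2}<\infty.$$
So there is a function $w$ with $\db w=\beta$ which satisfies \eqref{eq-hor} for $D=T_\Omega$. Then
$$\theta=\partial\db w+\db\partial\overline w=\ri\partial\db(2\Im w).$$
Hence $\widetilde u-2\Im w$ agrees almost everywhere with a pluriharmonic function, and this is the real part of a holomorphic function $h$ on the convex domain $T_\Omega$.

Put $g:=g_0\re^{-h}$. Then $Z(g)=Z$, and $\log|g|=u-\widetilde u+2\Im w\le2|w|$ almost everywhere. Given $K$, choose $\delta>0$ with $K+B_{\bR}(0,\delta)\subset\Omega$. The sub-mean value inequality, the Cauchy--Schwarz inequality and \eqref{eq-hor} yield a constant $C''$ with
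$$\log|g(z)|\le C''\sup_{\zeta\in B(z,\delta)}\re^{\varphi(\zeta)/2}(1+|\zeta|^2),\quad z\in T_K.$$
Since $\omega(x)=o(|x|)$, the right-hand side is $\exp\{\pi p(x)+o(|x|)\}$ on $T_K$. So $\log^+|g|$ is moderate.
\end{proof}

\section{A characterisation of the zero sets of analytic characteristic functions}\label{S5}

Sections \ref{S3} and \ref{S4} together give our main result. Besides describing the zero sets, it shows that they can all be realised by absolutely continuous distributions whose exponential moments are exactly those prescribed by $\Omega$.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\bR^d$ be open and convex with $0\in\Omega$, let $p$ be the Minkowski functional of $\Omega-\Omega$, and let $Z$ be a divisor in $T_\Omega$. Then these four statements are equivalent:
\begin{enumerate}
\item[(i)] $Z=Z(\widehat\mu)$ for some $\mu\in\cP(\Omega)$.
\item[(ii)] $Z=Z(f)$ for some ridge function $f$ on $T_\Omega$.
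\item[(iii)] $Z$ is symmetric, does not meet $\ri\Omega$, and for every compact $K\subset\Omega$
$$\limsup_{|x|\to\infty}\frac{\log^+n_Z(x,K)-\pi p(x)}{|x|}\le0.$$
\item[(iv)] $Z=Z(\widehat\mu)$ for some absolutely continuous distribution $\mu$ with $\Theta(\mu)=\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from (iv) to (i) and from (i) to (ii) are immediate. Note also that the growth condition in (iii) is a restatement of \eqref{eq-G}.

Assume (ii). The ridge inequality gives $f\in\cB(\Omega)$, so the growth condition holds by Theorem \ref{thm-B}. The two other conditions are classical properties of ridge functions, whose short proof we include. If $f(\ri y)=0$, then $f$ vanishes on $\bR^d+\ri y$ and hence identically, which contradicts $f(0)=1$. So $Z$ does not meet $\ri\Omega$. As $x\mapsto\log|f(x+\ri y)|$ is maximal at $x=0$, its gradient vanishes there, and by the Cauchy--Riemann equations $\arg f$ is constant on $\ri\Omega$. Thus $f$ is real on $\ri\Omega$, so $f=f^*$ there and therefore on all of $T_\Omega$. Hence $Z$ is symmetric, and (iii) holds.

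Assume (iii). By Theorem \ref{thm-B} there is $g\in\cB(\Omega)$ with $Z(g)=Z$. Since $0$ does not lie on $Z$, we can normalise $g(0)=1$. Lemma \ref{lem-sym} gives a Hermitian $f$ with $f(0)=1$, $Z(f)=Z$ and $f^2=gg^*$, so that $f\in\cB(\Omega)$. By Theorem \ref{thm-quot}, $\widehat\mu=f\widehat\rho$ with $\widehat\rho$ zero-free, $\mu$ absolutely continuous and $\Theta(\mu)=\Omega$. This is (iv).
\end{proof}

We turn to $\bZ^d$-valued distributions. Their zero sets are periodic, and for periodic divisors the growth condition holds automatically. A different issue arises instead: for $d\ge2$ a periodic divisor need not be the divisor of any periodic function. The obstruction is topological; see Ronkin \cite{Ro} for this, and for symmetry conditions under which it vanishes. The symmetry which characteristic functions have anyway is enough to remove it. To see this we consider the increments of logarithms over the periods, as is done for the distinguished logarithm of a zero-free characteristic function in \cite[proof of Thm.~3.2]{BL}.

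\begin{theorem}\label{thm-lattice}
For a divisor $Z$ in $T_\Omega$, these three statements are equivalent:
\begin{enumerate}
\item[(i)] $Z=Z(\widehat\mu)$ for some $\mu\in\cP(\Omega)$ concentrated on $\bZ^d$.
\item[(ii)] $Z$ is periodic and symmetric and does not meet $\ri\Omega$.
\item[(iii)] $Z=Z(\widehat\mu)$ for some distribution $\mu$ on $\bZ^d$ with $\Theta(\mu)=\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (ii) to (iii) needs an argument. By Lemma \ref{lem-sym} we can write $Z=Z(g)$ with $g$ Hermitian. Since $Z$ is periodic, there are holomorphic functions $\psi_1,\ldots,\psi_d$ on $T_\Omega$ with
\begin{equation}\label{eq-psi}
g(z+2\pi e_j)=\re^{\psi_j(z)}g(z).
\end{equation}
Put $D_l\psi(z):=\psi(z+2\pi e_l)-\psi(z)$. Computing $g(z+2\pi e_j+2\pi e_l)$ in two ways, we see that $D_l\psi_j-D_j\psi_l$ takes values in $2\pi\ri\bZ$. So it equals a constant $c_{jl}\in2\pi\ri\bZ$.

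We claim that $c_{jl}=0$. Applying $*$ to \eqref{eq-psi} gives $g(z-2\pi e_j)=\re^{\psi_j^*(z)}g(z)$. Comparing with \eqref{eq-psi}, we find that $\psi_j^*(z)+\psi_j(z-2\pi e_j)$ is constant. Consequently
$$(D_l\psi_j)^*(z)=\psi_j^*(z-2\pi e_l)-\psi_j^*(z)=(D_l\psi_j)(z-2\pi e_j-2\pi e_l).$$
Subtracting the same identity with $j$ and $l$ interchanged yields $\overline{c_{jl}}=c_{jl}$. As $c_{jl}$ is purely imaginary, it is zero.

It follows that the bijections $\psi\mapsto\psi(\cdot+2\pi e_j)+\psi_j$ of the space of holomorphic functions on $T_\Omega$ commute, and so define an action of $\bZ^d$. Let $\Psi_n$ be the image of the zero function under $n\in\bZ^d$. Then $\Psi_{e_j}=\psi_j$ and
$$\Psi_{n+n'}(z)=\Psi_n(z+2\pi n')+\Psi_{n'}(z),\quad n,n'\in\bZ^d.$$
Choose a smooth compactly supported function $\chi$ on $\bR^d$ with $\sum_{n\in\bZ^d}\chi(x+2\pi n)=1$, and put
$$h_0(z):=-\sum_{n\in\bZ^d}\chi(x+2\pi n)\,\Psi_n(z).$$
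Then $h_0$ is smooth and $D_jh_0=\psi_j$ for all $j$. Hence $\db h_0$ is periodic, and so it defines a $\db$-closed form on the domain $\{(\re^{\ri z_1},\ldots,\re^{\ri z_d}):z\in T_\Omega\}$. This domain is pseudoconvex, because $q(y)$ defines a continuous plurisubharmonic exhaustion function on it. So there is a smooth periodic function $h_1$ on $T_\Omega$ with $\db h_1=\db h_0$. The function $h:=h_0-h_1$ is holomorphic with $D_jh=\psi_j$, and by \eqref{eq-psi} the function $g\re^{-h}$ is periodic.

Normalising $g\re^{-h}$ and applying Lemma \ref{lem-sym} again, we get a Hermitian $f$ with $f(0)=1$ and $Z(f)=Z$ whose square is periodic. Thus $f(z+2\pi e_j)=(-1)^{k_j}f(z)$ for some $k\in\{0,1\}^d$. The function $f(z)\re^{\ri\langle k,z\rangle/2}$ is Hermitian and periodic, hence in $\cB(\Omega)$. It has divisor $Z$ and equals $1$ at the origin, so the periodic case of Theorem \ref{thm-quot} gives (iii).
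\end{proof}

\begin{remark}
{\rm
(a) The rate $\pi p(x)$ is attained in every direction. For $a\in\bR^d\setminus\{0\}$ let $Z$ be the part in $T_\Omega$ of the hyperplanes $\langle a,z\rangle=\pm\pi^{-1}\log n$, $n\ge2$. If $K$ is a neighbourhood of $0$, then $n_Z(x,K)$ is of exact order $\re^{\pi|\langle a,x\rangle|}$ as $|\langle a,x\rangle|\to\infty$. So $Z$ is the zero set of some $\widehat\mu$ with $\mu\in\cP(\Omega)$ if and only if $|\langle a,\cdot\rangle|\le p$, i.e.\ if and only if $a\in Q$. By \eqref{eq-polar}, on any ray on which $p$ does not vanish we have $\langle a,x\rangle=p(x)$ for a suitable $a\in Q$.

(b) For an example which does not come from dimension one, let $\tau>0$ and let $Z$ be the part in $T_\Omega$ of the complexified spheres $\langle z,z\rangle=(\tau^{-1}\log n)^2$, $n\ge2$. The area of a quadric in a ball of fixed radius is bounded from above, and it is bounded from below if the quadric passes through the centre. It follows that $n_Z(x,K)$ is of exact order $\re^{\tau|x|}$ as $|x|\to\infty$ if $K$ is a neighbourhood of $0$. Hence $Z$ is the zero set of some $\widehat\mu$ with $\mu\in\cP(\Omega)$ if and only if the diameter of $\Omega$ is at most $\pi/\tau$. In general, the growth rate depends on $\Omega$ only through $\Omega-\Omega$, so it is the same for a disc and for a Reuleaux triangle of equal width.

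(c) Theorem \ref{thm-main} also covers Laplace transforms of infinite measures. Let $\Omega$ be any non-empty open convex set and $y_0\in\Omega$. A non-zero measure $\mu$ satisfies $\Omega\subset\Theta(\mu)$ if and only if $\re^{-\langle y_0,t\rangle}\mu(\di t)$ is a multiple of a distribution in $\cP(\Omega-y_0)$, and this change of measure translates the zero set by $-\ri y_0$. Since condition (iii) is invariant under such translations, it characterises the zero sets in this setting, too.

(d) We have put no restriction on the support of $\mu$, other than $\bZ^d$, or on the growth of $\widehat\mu$ near the boundary of the tube. Restrictions of this kind, as in \cite{KV,Os}, lead to further conditions on the zeroes and are not covered by our results.
}
\end{remark}

\end{document}
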